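\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\begin{center}
{\large\bf An elementary proof that every temperature occurs on the attractor
of the semi-dissipative Boussinesq equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Sun recently proved that the weak $\sigma$-attractor $\mathcal A$ of the
viscous, non-diffusive 2D Boussinesq equations projects onto the whole temperature
space: $P_\theta\mathcal A=L^2$. We give a short proof from first principles. It
consists of one a priori estimate, Brouwer's fixed point theorem and one passage to
the limit, and it needs no well-posedness or attractor theory. As a separate
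application of the same fixed point map, we answer a question of Li and Sun about
solutions with a fixed initial velocity.
\end{abstract}

\section{Introduction}

The Boussinesq equations describe an incompressible fluid driven by buoyancy. When
the fluid has viscosity $\nu>0$ but conducts no heat, they read
\begin{equation}\label{B}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla p-\nu\Delta u=\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta=0,\\
\nabla\cdot u=0.
\end{cases}
\end{equation}
Here $u=(u^1,u^2)$ is the velocity, $p$ the pressure, $\theta$ the temperature and
$e_2=(0,1)^T$. We work on the torus $\Omega=\mathbb R^2/(L\mathbb Z^2)$, in the phase
space $\mathcal H\times L^2$ of mean-free, square integrable pairs $(u,\theta)$ with
$\nabla\cdot u=0$.

The $L^2$ norm of $\theta$ is conserved, so \eqref{B} has no global attractor in the
classical sense. Biswas, Foias and Larios proposed the following substitute, whose
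structure was studied further by He and Sun \cite{HS}.

\begin{Definition}[\cite{BFL}]\label{defA}
The weak $\sigma$-attractor $\mathcal A$ is the set of all values $(u(0),\theta(0))$ of
global trajectories $(u(t),\theta(t))$, $t\in\mathbb R$, of \eqref{B} that are bounded
in $\mathcal H\times L^2$.
\end{Definition}

Write $P_\theta(u,\theta):=\theta$. It was asked in \cite{BFL} whether
$P_\theta\mathcal A$ has empty interior, whether it is a proper subset of $L^2$, and
whether it is dense. Li and Sun \cite[Theorem 1.4]{LS} settled all three questions.
We reprove their theorem in the following form.

\begin{Theorem}\label{main}
$P_\theta\mathcal A=L^2$. More precisely, if $\theta_*\in L^2$ and
$\|\theta_*\|_2\le r$, then \eqref{B} has a global trajectory with
$\theta(0)=\theta_*$ that satisfies, at all times,
\begin{equation}\label{bounds}
\|\theta(t)\|_2\le r,\qquad \|\nabla u(t)\|_2\le\frac{r}{\nu\sqrt{\lambda_1}},
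\end{equation}
where $\lambda_1=(2\pi/L)^2$.
\end{Theorem}

The proof in \cite{LS}, which is the only earlier one we know, truncates the
temperature alone. The resulting system is still a PDE. It is shown to be well posed
by a further Galerkin limit, and its attractors are constructed. The Brouwer degree
and a limit $t\to\infty$ give the theorem for those attractors. A third limit removes
the truncation, by a backward induction that uses the Aubin--Lions lemma, the
DiPerna--Lions theory and uniqueness for \eqref{B}.

Two observations let us do without this apparatus.
\begin{itemize}
\item[-] Once the velocity is given, the temperature equation is linear and preserves
the norm in \emph{both} time directions. So we guess the initial temperature, solve
forward, and carry the desired final temperature backward along the velocity just
found. This produces a new guess in the same ball, and a fixed point is a correct
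guess.
\item[-] The approximate solutions need not lie on any attractor. It is enough that
they start from rest in the distant past. We can therefore use an ODE, truncated at
frequency $N$ and started at time $-N$. The single limit $N\to\infty$ then yields the
whole trajectory.
\end{itemize}

The idea of combining a truncation with finite-dimensional topology in this problem is
due to Li and Sun, who credit the work on unbounded attractors in \cite{CG,BCGK}. A
related surjectivity result for backward solutions of the Navier--Stokes equations
appears in \cite{CFKM}. Solving the damped variable forward and the other variable
backward is the familiar Lyapunov--Perron device (see \cite[Chapter VIII]{T}), used
here without any contraction property. The compactness argument through Fourier
coefficients goes back to Hopf \cite{Hopf}.

Section \ref{s2} fixes notation, Section \ref{s3} treats the truncated system, and
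Section \ref{s4} completes the proof of Theorem \ref{main}. Section \ref{s5}, which
that proof does not use, gives consequences for the solution semigroup and answers the
question in \cite[Remark 4.8]{LS}.

\section{Preliminaries}\label{s2}

\subsection{Notation and function spaces}

We write $L^2$ for the real, mean-free, square integrable functions on $\Omega$. The
spaces $\mathcal H$ and $V$ consist of the mean-free, divergence-free vector fields of
class $L^2$ and $H^1$ respectively. The $L^2$ inner product and norm are
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Mean-free functions satisfy
$\lambda_1\|f\|_2^2\le\|\nabla f\|_2^2$, and the embedding $V\subset\mathcal H$ is
compact.

Let $P_\sigma$ be the orthogonal projection onto $\mathcal H$. Let $P_N$ be the
orthogonal projection, of scalars or of vector fields, onto the Fourier modes
$e^{2\pi ik\cdot x/L}$ with $0<|k|\le N$. It commutes with derivatives and with
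$P_\sigma$. Put $X_N:=P_NL^2$ and $\mathcal H_N:=P_N\mathcal H$. Integration by parts
gives
\begin{equation}\label{skew}
\langle P_N(v\cdot\nabla f),f\rangle=\langle v\cdot\nabla f,f\rangle=0
\qquad(v\in\mathcal H_N,\ f\in X_N).
\end{equation}

\subsection{Global trajectories}

We use the weak formulation of \cite{BFL,LS}, imposed from every initial time.

\begin{Definition}\label{defsol}
A weakly continuous map $(u,\theta):\mathbb R\to\mathcal H\times L^2$ with
$u\in L^2_{\rm loc}(\mathbb R;V)$ is a global trajectory of \eqref{B} if
\begin{equation}\label{weak}
\begin{aligned}
\langle u(s),\Phi(s)\rangle+\int_s^T\Big(\langle u,\partial_t\Phi+\nu\Delta\Phi
+(u\cdot\nabla)\Phi\rangle+\langle\theta e_2,\Phi\rangle\Big)\,dt&=0,\\
\langle\theta(s),\phi(s)\rangle
+\int_s^T\langle\theta,\partial_t\phi+u\cdot\nabla\phi\rangle\,dt&=0
\end{aligned}
\end{equation}
for all $s<T$ and all smooth mean-free $\Phi,\phi$ on $\Omega\times[s,T]$ that vanish
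at time $T$ and satisfy $\nabla\cdot\Phi=0$.
\end{Definition}

\section{The truncated Boussinesq system}\label{s3}

Fix $\theta_*\in L^2$ with $\|\theta_*\|_2\le r$. For $N\ge1$ let
$K_N:=\{\xi\in X_N:\|\xi\|_2\le r\}$. Given $\xi\in K_N$, consider the ordinary
differential equation in $\mathcal H_N\times X_N$
\begin{equation}\label{G}
\begin{cases}
\partial_tu+P_NP_\sigma\big((u\cdot\nabla)u\big)-\nu\Delta u=P_\sigma(\theta e_2),\\
\partial_t\theta+P_N(u\cdot\nabla\theta)=0,\\
u(-N)=0,\quad\theta(-N)=\xi.
\end{cases}
\end{equation}
Its vector field is polynomial, so it has a unique maximal solution
$(u_\xi,\theta_\xi)$.

\begin{Lemma}\label{apriori}
The solution $(u_\xi,\theta_\xi)$ exists and satisfies \eqref{bounds} for all
$t\ge-N$.
\end{Lemma}

\begin{proof}
We drop the subscript $\xi$. By \eqref{skew}, $\|\theta(t)\|_2=\|\xi\|_2\le r$. The
vorticity $\zeta:=\partial_1u^2-\partial_2u^1\in X_N$ has
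$\|\zeta\|_2=\|\nabla u\|_2$, and the curl of the first equation is
\[
\partial_t\zeta+P_N(u\cdot\nabla\zeta)-\nu\Delta\zeta=\partial_1\theta.
\]
By \eqref{skew} and the inequalities of Young and Poincar\'e,
\begin{equation}\label{enstrophy}
\frac{d}{dt}\|\zeta\|_2^2
=-2\nu\|\nabla\zeta\|_2^2-2\langle\theta,\partial_1\zeta\rangle
\le-\nu\lambda_1\|\zeta\|_2^2+\frac{r^2}{\nu}.
\end{equation}
Since $\zeta(-N)=0$, we get $\|\zeta(t)\|_2^2\le r^2/(\nu^2\lambda_1)$. These bounds
also rule out blow-up.
\end{proof}

The next lemma is the key step.

\begin{Lemma}\label{hit}
There is $\xi\in K_N$ such that $\theta_\xi(0)=P_N\theta_*$.
\end{Lemma}

\begin{proof}
For $\xi\in K_N$, let $\rho_\xi:[-N,0]\to X_N$ solve the \emph{linear} ODE
\begin{equation}\label{back}
\partial_t\rho+P_N(u_\xi\cdot\nabla\rho)=0
\end{equation}
backward from $\rho_\xi(0)=P_N\theta_*$, and set $F(\xi):=\rho_\xi(-N)$. The map $F$ is
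continuous, because solutions of ODEs depend continuously on their data and
coefficients. By \eqref{skew}, $\|F(\xi)\|_2=\|P_N\theta_*\|_2\le r$, so $F$ maps the
ball $K_N$ into itself. Brouwer's fixed point theorem gives $\xi$ with $F(\xi)=\xi$.
For this $\xi$, the functions $\rho_\xi$ and $\theta_\xi$ both solve \eqref{back} and
agree at time $-N$. Hence they agree at time $0$.
\end{proof}

\section{Projection of $\mathcal A$ onto $L^2$}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_N,\theta_N)$ be the solution of \eqref{G} given by Lemma \ref{hit}, extended
to $t<-N$ by its value at $-N$. It satisfies \eqref{bounds} on $\mathbb R$, and
$\theta_N(0)=P_N\theta_*$.

\textbf{Step 1. Compactness.}
The nonlinear terms in \eqref{G} are projections of $\nabla\cdot(u_N\otimes u_N)$ and
$\nabla\cdot(u_N\theta_N)$. By \eqref{bounds}, the products $u_N\otimes u_N$ and
$u_N\theta_N$ are bounded in $L^1(\Omega)$, uniformly in $N$ and $t$. Neither $P_N$ nor
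$P_\sigma$ increases the modulus of a Fourier coefficient. Hence, for each fixed $k$,
the $k$-th Fourier coefficient of $(u_N,\theta_N)$ is bounded and Lipschitz in $t$,
uniformly in $N$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, there is one subsequence along
which every Fourier coefficient converges locally uniformly on $\mathbb R$. In view of
\eqref{bounds}, along this subsequence
\[
u_N(t)\rightharpoonup u(t)\ \text{in }V,\qquad
\theta_N(t)\rightharpoonup\theta(t)\ \text{in }L^2,\qquad
\text{for every }t\in\mathbb R.
\]
The limit is weakly continuous, satisfies \eqref{bounds}, and has
$\theta(0)=\lim P_N\theta_*=\theta_*$. Since $V\subset\mathcal H$ is compact, we also
have $u_N(t)\to u(t)$ strongly in $\mathcal H$ for every $t$.

\textbf{Step 2. The limit is a solution.}
Take $s,T,\Phi,\phi$ as in Definition \ref{defsol}. For $N\ge-s$, testing \eqref{G}
shows that $(u_N,\theta_N)$ satisfies \eqref{weak} with the test functions $P_N\Phi$
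and $P_N\phi$. These converge to $\Phi$ and $\phi$ uniformly, together with all
derivatives. So at each time
\[
(u_N\cdot\nabla)P_N\Phi\to(u\cdot\nabla)\Phi,\qquad
u_N\cdot\nabla P_N\phi\to u\cdot\nabla\phi
\]
in the $L^2$ norm. Every bracket in \eqref{weak} thus pairs a weakly convergent
sequence with a strongly convergent one, and converges at each time. The brackets are
uniformly bounded by \eqref{bounds}, so dominated convergence gives \eqref{weak} for
$(u,\theta)$.

Therefore $(u,\theta)$ is a bounded global trajectory, and
$(u(0),\theta_*)\in\mathcal A$.
\end{proof}

\section{Projections of $\omega$-limit sets}\label{s5}

\subsection{Some known results}

Statements about the solution semigroup require the following facts, none of which was
used above.

\begin{Theorem}\label{known}
Let $T>0$.
\begin{enumerate}
\item[(a)] {\rm(\cite{DP}; see \cite[Theorem 2.2]{BFL})} For each datum in
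$\mathcal H\times L^2$, system \eqref{B} has a unique weak solution with
$u\in C([0,T];\mathcal H)\cap L^2(0,T;V)$ and $\theta\in C([0,T];L^2)$. This defines a
semigroup $S(t)$.
\item[(b)] {\rm(\cite[Proposition 5.3]{BFL})} Each $S(t)$ is weakly sequentially
continuous on $\mathcal H\times L^2$.
\item[(c)] {\rm(\cite[Section II]{DL})} If $v\in L^2(0,T;V)$, then
$\partial_t\rho+v\cdot\nabla\rho=0$ has a unique weak solution in $L^\infty(0,T;L^2)$
for each $L^2$ datum at time $0$. It belongs to $C([0,T];L^2)$ and has constant $L^2$
norm. By time reversal, the same holds for data at time $T$.
\end{enumerate}
\end{Theorem}

For $E\subset\mathcal H\times L^2$, let $\omega^{wk}(E)$ and $\omega^{st}(E)$ denote
$\bigcap_{\tau\ge0}\overline{\bigcup_{t>\tau}S(t)E}$, with the weak and the strong
closure respectively. Let $\mathbb D_r$ and $\mathbb S_r$ be the closed ball and the
sphere of radius $r$ in $L^2$, and let $U_r$ be the closed ball of radius
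$2r/(\nu\lambda_1)$ in $\mathcal H$, all centred at $0$. The pieces of $\mathcal A$
introduced in \cite{BFL} and \cite{HS} are
\[
\mathcal A_r:=\omega^{wk}(U_r\times\mathbb D_r),\qquad
H_r:=\omega^{st}(U_r\times\mathbb S_r).
\]
The refinements of Theorem \ref{main} obtained in \cite{LS} follow at once.

\begin{Corollary}
For every $r\ge0$, $P_\theta\mathcal A_r=\mathbb D_r$ and $P_\theta H_r=\mathbb S_r$.
\end{Corollary}

\begin{proof}
Conservation of $\|\theta\|_2$ gives both inclusions $\subseteq$. For
$\theta_*\in\mathbb D_r$, take the trajectory of Theorem \ref{main}. Its velocity is
weakly continuous and bounded in $V$, hence continuous in $\mathcal H$. By (c), its
temperature is continuous in $L^2$ and has constant norm. So (a) gives
$(u(0),\theta_*)=S(t)(u(-t),\theta(-t))$ for all $t>0$, where $u(-t)\in U_r$ and
$\|\theta(-t)\|_2=\|\theta_*\|_2$. Thus $(u(0),\theta_*)$ lies in $\mathcal A_r$, and
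it lies in $H_r$ if $\theta_*\in\mathbb S_r$.
\end{proof}

\subsection{A fixed initial velocity}

Li and Sun ask in \cite[Remark 4.8]{LS} whether $P_\theta H_r=\mathbb S_r$ remains true
when $U_r$ is replaced by any one of its points. It does, because the argument of Lemma
\ref{hit} also works without truncation.

\begin{Theorem}\label{fixed}
Let $u_0\in\mathcal H$ and $r\ge0$. For every $T>0$, the map
$\xi\mapsto P_\theta S(T)(u_0,\xi)$ sends $\mathbb S_r$ onto $\mathbb S_r$. Moreover,
\[
P_\theta\,\omega^{st}(\{u_0\}\times\mathbb S_r)=\mathbb S_r.
\]
\end{Theorem}

\begin{proof}
For $\xi\in\mathbb D_r$, now write $(u_\xi(t),\theta_\xi(t)):=S(t)(u_0,\xi)$. The field
$u_\xi$ solves the 2D Navier--Stokes equations with a force of norm at most $r$. The
energy inequality bounds $\|u_\xi(t)\|_2$ and $\int_t^{t+1}\|\nabla u_\xi\|_2^2$
uniformly in $\xi$ and $t\ge0$. The standard enstrophy inequality \eqref{enstrophy}
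holds for $t>0$. Integrating it from $s$ to $t$ and averaging over
$\max(0,t-1)<s<t$, we obtain
\begin{equation}\label{NS}
\|u_\xi(t)\|_2\le C,\qquad\|\nabla u_\xi(t)\|_2^2\le C(1+t^{-1}),
\end{equation}
with $C$ independent of $\xi\in\mathbb D_r$ and $t>0$.

Fix $\theta_*\in\mathbb S_r$ and $T>0$. Let $\rho_\xi$ be the solution given by (c)
with $v=u_\xi$ and $\rho_\xi(T)=\theta_*$, and put
$F(\xi):=\rho_\xi(0)\in\mathbb S_r$. For all smooth $\phi$,
\begin{equation}\label{dual}
\langle\theta_*,\phi(T)\rangle-\langle F(\xi),\phi(0)\rangle
=\int_0^T\langle\rho_\xi,\partial_t\phi+u_\xi\cdot\nabla\phi\rangle\,dt.
\end{equation}

In the weak topology, the convex set $\mathbb D_r$ is compact and metrizable. We claim
that $F$ is continuous in this topology. Let $\xi_n\rightharpoonup\xi$. By (b) and
\eqref{NS}, $u_{\xi_n}(t)\to u_\xi(t)$ in $\mathcal H$ for each $t>0$, and hence
$u_{\xi_n}\to u_\xi$ in $L^1(0,T;\mathcal H)$. Every subsequence has a further
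subsequence along which $F(\xi_n)\rightharpoonup a$ in $L^2$ and
$\rho_{\xi_n}\stackrel{*}{\rightharpoonup}\rho$ in $L^\infty(0,T;L^2)$. In the limit,
\eqref{dual} holds with $(a,\rho)$ in place of $(F(\xi),\rho_\xi)$. Test functions with
$\phi(0)=0$ and the uniqueness in (c) give $\rho=\rho_\xi$. General $\phi$ then give
$a=F(\xi)$, which proves the claim.

The Schauder--Tychonoff theorem yields $\xi=F(\xi)\in\mathbb S_r$. By (c),
$\theta_\xi=\rho_\xi$, so $\theta_\xi(T)=\theta_*$.

Finally, taking $T=n=1,2,\dots$, we find $\xi_n\in\mathbb S_r$ with
$S(n)(u_0,\xi_n)=(v_n,\theta_*)$. By \eqref{NS}, a subsequence of $(v_n)$ converges
strongly in $\mathcal H$ to some $v$. Hence
$(v,\theta_*)\in\omega^{st}(\{u_0\}\times\mathbb S_r)$. The opposite inclusions follow
from conservation of $\|\theta\|_2$.
\end{proof}

\begin{Remark}
We have $\omega^{st}(\{0\}\times\mathbb S_r)\subseteq\mathcal A_r$, and
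$\mathcal A_r\subseteq\mathcal A$ by \cite{BFL}. So for a reader who grants the
published theory, Theorem \ref{fixed} proves $P_\theta\mathcal A=L^2$ with no
approximating system at all.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BCGK}
J.~Bana\'skiewicz, A.~N.~Carvalho, J.~Garcia-Fuentes, and P.~Kalita.
Autonomous and non-autonomous unbounded attractors in evolutionary problems.
\emph{J. Dynam. Differential Equations} \textbf{36} (2024), 3481--3534.

\bibitem{BFL}
A.~Biswas, C.~Foias, and A.~Larios.
On the attractor for the semi-dissipative Boussinesq equations.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} \textbf{34} (2017), 381--405.
arXiv:1507.00080.

\bibitem{CG}
V.~V.~Chepyzhov and A.~Yu.~Goritski\u{\i}.
Unbounded attractors of evolution equations.
\emph{Adv. Soviet Math.} \textbf{10} (1992), 85--128.

\bibitem{CFKM}
P.~Constantin, C.~Foias, I.~Kukavica, and A.~J.~Majda.
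Dirichlet quotients and 2D periodic Navier--Stokes equations.
\emph{J. Math. Pures Appl.} \textbf{76} (1997), 125--153.

\bibitem{DP}
R.~Danchin and M.~Paicu.
Les th\'eor\`emes de Leray et de Fujita--Kato pour le syst\`eme de Boussinesq
partiellement visqueux.
\emph{Bull. Soc. Math. France} \textbf{136} (2008), 261--309.

\bibitem{DL}
R.~J.~DiPerna and P.-L.~Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
\emph{Invent. Math.} \textbf{98} (1989), 511--547.

\bibitem{HS}
J.~He and C.~Sun.
The weak sigma-attractor for the semi-dissipative 2D Boussinesq system.
\emph{Proc. Amer. Math. Soc.} \textbf{148} (2020), 1219--1231.

\bibitem{Hopf}
E.~Hopf.
\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen.
\emph{Math. Nachr.} \textbf{4} (1951), 213--231.

\bibitem{LS}
K.~Li and C.~Sun.
On the attractor of the semi-dissipative Boussinesq equations revised.
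arXiv preprint, July 2026.

\bibitem{T}
R.~Temam.
\emph{Infinite-dimensional dynamical systems in mechanics and physics}.
2nd ed., Applied Mathematical Sciences, 68. Springer, New York, 1997.

\end{thebibliography}
\end{document}
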